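\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}

\begin{document}

\title[Pivots and distinct parts in cylindric partitions]
{The Pivot Decomposition of Cylindric Partitions and a Product Expansion for Distinct Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kur\c{s}ung\"oz and \"Omr\"uuzun Seyrek split a cylindric partition into an ordinary partition and a labeled partition into distinct parts with bounded runs.
We give such a decomposition with explicit conditions on three consecutive parts, and prove a sharp converse to the bound on runs.
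Next, for every profile, we write the generating function for cylindric partitions into distinct parts as an explicit sum of infinite products, with no Lambert series, and find the asymptotics of its coefficients.
Finally, for all but finitely many coprime ranks and levels greater than two, we show that no such decomposition can be described by conditions on two consecutive parts.
\end{abstract}

\maketitle

\section{Introduction and statement of results}
\label{secIntro}

The objects of this paper go back to Gessel and Krattenthaler~\cite{GK}.

\begin{defn}
Let $c=(c_1,\dots,c_r)$ be a list of non-negative integers with sum $\ell\ge1$.
A \emph{cylindric partition with profile $c$} is an $r$-tuple $\Lambda=(\lambda^{(1)},\dots,\lambda^{(r)})$ of partitions satisfying
\[
\lambda^{(i)}_j\ge\lambda^{(i+1)}_{j+c_{i+1}}\qquad(1\le i\le r,\ j\ge1).
\]
Here $i+1$ is read modulo $r$, and missing parts count as zero.
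We call $r$ the \emph{rank} and $\ell$ the \emph{level}.
\end{defn}

For instance, $\Lambda=((5,2),(6,1),(4,3))$ has profile $(2,1,1)$.
The sum of its parts is $|\Lambda|=21$, and its largest part is $\max(\Lambda)=6$.
Let
\[
F_c(z,q)=\sum_\Lambda z^{\max(\Lambda)}q^{|\Lambda|},
\]
summed over all $\Lambda$ with profile $c$.
We write $(a;q)_n=\prod_{j=0}^{n-1}(1-aq^j)$, abbreviate a product of such symbols to $(a,b,\dots;q)_n$, and put
\[
t=r+\ell,\qquad g=\gcd(r,\ell),\qquad p_i=c_{i+1}+\dots+c_r-i .
\]
Borodin evaluated $F_c(1,q)$. We quote his result in the form given in~\cite[Theorems 1.12 and 1.17]{DDJ}.

\begin{theorem}[Borodin~\cite{Borodin}]
\label{thmBorodin}
\[
F_c(1,q)=\frac{(q^t;q^t)_\infty^{r-1}}{(q;q)_\infty^{r}}
\prod_{1\le i<j\le r}(q^{p_i-p_j},q^{t-p_i+p_j};q^t)_\infty .
\]
\end{theorem}

Bijections that take a cylindric partition apart were found by Tingley~\cite{Tingley}, Langer~\cite{Langer} and Corteel~\cite{Corteel}, among others.
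Recently Dombos, Dousse and Jang~\cite{DDJ} encoded cylindric partitions as colored partitions with difference conditions.
Our starting point is the decomposition of Kur\c{s}ung\"oz and \"Omr\"uuzun Seyrek~\cite[Theorem 3]{KO}.
It sends $\Lambda$ to a pair $(\mu,\beta)$, where $\mu$ is an arbitrary partition and $\beta$ is a partition into labeled distinct parts, called pivots.
They use $\binom{t-1}{r-1}-r$ labels, and they show that a \emph{run} in $\beta$, that is, a maximal string of consecutive integers among its parts, has length less than $\min(r,\ell)$.
They list the conditions on $\beta$ only for rank two.

To state our first result we anticipate Section~\ref{secPrelim}, where the cells of the cylinder are numbered by the integers.
The horizontal layers of a cylindric partition, or \emph{slices}, then become subsets of $\Z$.
For $g=1$ they are the sets other than $\varnothing$ and $\Z$ that are closed under subtracting $r$ and $\ell$.
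In general, a slice $\Sigma$ has a weight $|\Sigma|$, the translate $\Sigma+g$ is a slice of weight $|\Sigma|+g$, and the profile is encoded by a slice $E$ of weight zero.
An \emph{outer corner} of $\Sigma$ is an integer outside $\Sigma$ whose addition gives a slice.
A \emph{label} is a class, under translation by multiples of $g$, of slices that are not half-lines.
Such a slice is determined by its weight and its label, so we treat it as a labeled part.

\begin{theorem}
\label{thmDecomp}
Fix a profile $c$. Call a labeled partition $\beta$ with parts $\Pi_1,\dots,\Pi_n$ \emph{admissible} if
$E=\Pi_0\subsetneq\Pi_1\subsetneq\dots\subsetneq\Pi_n\subsetneq\Pi_{n+1}=\Z$ and
\begin{equation}
\label{eqPivot}
\max(\Pi_j\setminus\Pi_{j-1})>\min(\Pi_{j+1}\setminus\Pi_j)\qquad(1\le j\le n).
\end{equation}
\begin{enumerate}
\item[(i)] Cylindric partitions $\Lambda$ with profile $c$ are in bijection with pairs $(\mu,\beta)$, where $\mu$ is any partition and $\beta$ is admissible.
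We have $|\Lambda|=|\mu|+|\beta|$, and $\max(\Lambda)$ is the total number of parts of $\mu$ and $\beta$.
There are $\frac gr\bigl(\binom{t-1}{r-1}-r\bigr)$ labels.
\item[(ii)] Runs in $\beta$ have length less than $\min(r,\ell)$.
For $1\le k<\min(r,\ell)$, let $w_k$ be the least weight of a slice that contains $E$ and has at least $k+1$ outer corners.
A run of length at least $k$ has all its parts greater than $w_k$.
\item[(iii)] Conversely, let $S$ be a partition into distinct parts greater than $w_k$ whose runs have length at most $k$.
Then $S$ has an admissible labeling, except possibly when $r=\ell=k+1$.
In that case it has one if and only if the least part of every run of length $r-1$ is congruent to $w_k+1$ modulo $r$.
\end{enumerate}
\end{theorem}

So the bound on runs is attained for every profile.
If $r<\ell$ and all $c_i$ are positive, then $w_{r-1}=0$, and that bound is the only restriction on the sizes of the parts.
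Parts (ii) and (iii) also hold for the bijection of~\cite{KO}.
The mechanism behind (i) is Stanley's theory of $P$-partitions~\cite[Section 3.15]{Stanley}; the point of (i) is that the conditions are explicit and have period $g$ instead of $r$.

We turn to cylindric partitions in which no positive part is repeated.
Distinctness conditions were introduced by Bridges and Uncu~\cite{BU}, and small profiles were treated in~\cite{KO0}.
Let $\mathcal D_c(N)$ count these cylindric partitions of $N$, and let $D_c(q)=\sum_N\mathcal D_c(N)q^N$.
By~\cite[Theorem 4]{KO}, $D_c(q)$ is a polynomial plus a finite combination of infinite products and products multiplied by Lambert series, with unspecified complex constants.
The Lambert series are excluded there for rank two.
We remove them and the polynomial for all ranks, and determine every constant.

Let $h=\lfloor r/2\rfloor$, and let $\Theta$ be the set of $\theta\in(0,\pi)$ with $e^{\mathrm it\theta}=(-1)^{r-1}$.
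It has $h+\lfloor\ell/2\rfloor$ elements.
For $J=\{\theta_1,\dots,\theta_h\}\subseteq\Theta$, let $\Delta_J(p)$ be the $r\times r$ determinant whose $i$th row is
\[
(\sin p_i\theta_1,\ \cos p_i\theta_1,\ \dots,\ \sin p_i\theta_h,\ \cos p_i\theta_h),
\]
followed by an entry $1$ when $r$ is odd. Put
\[
\alpha_J(p)=\Delta_J(p)\prod_{\theta\in J}\frac2t\cot\frac\theta2,
\qquad
\gamma_J=r-2h+\sum_{\theta\in J}2\cos\theta .
\]

\begin{theorem}
\label{thmDist}
For every profile $c$,
\[
D_c(q)=\sum_{J\subseteq\Theta,\ |J|=h}\alpha_J(p)\,(-\gamma_Jq;q)_\infty .
\]
If $t$ is prime, then $D_c(q)$ is not a linear combination of fewer than these
$\binom{\lfloor r/2\rfloor+\lfloor \ell/2\rfloor}{\lfloor r/2\rfloor}$ products of the form $(-\gamma q;q)_\infty$.
\end{theorem}

\begin{cor}
\label{corAsymp}
Let $\rho=\sin(\pi r/t)/\sin(\pi/t)$ and $K=\int_0^\infty\log(1+\rho e^{-v})\,dv$. As $N\to\infty$,
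\[
\mathcal D_c(N)\sim
\frac1{t^h}\prod_{j=1}^h\cot\frac{(r+1-2j)\pi}{2t}
\prod_{i<j}2\sin\frac{\pi(p_i-p_j)}t\cdot
\frac{K^{1/4}\,e^{2\sqrt{KN}}}{2\sqrt{\pi(1+\rho)}\,N^{3/4}} .
\]
\end{cor}

Our last result returns to the decomposition.
In rank two, $\beta$ is governed by difference conditions on neighboring parts~\cite[Proposition 6]{KO}, as in the Rogers--Ramanujan identities.
One would most like to have such conditions in every rank, in place of the three-term condition~\eqref{eqPivot}, even at the price of a different bijection.
We make this precise.

\begin{defn}
\label{defRule}
A \emph{neighbor rule} consists of a modulus $M$, a finite set $L$ of labels, a residue $\epsilon_a\in\{0,\dots,M-1\}$ for each $a\in L$, and the following sets:
\begin{itemize}
\item a set $I_a$ consisting of all but finitely many of the positive integers congruent to $\epsilon_a$ modulo $M$;
\item an eventually periodic set $D_{ab}$ of non-negative integers congruent to $\epsilon_b-\epsilon_a$ modulo $M$.
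\end{itemize}
It generates the empty partition and the partitions $m_1\le\dots\le m_n$, with labels $a_1,\dots,a_n$, for which $m_1\in I_{a_1}$ and $m_{j+1}-m_j\in D_{a_ja_{j+1}}$.
It \emph{fits} the profile $c$ if their generating function by number of parts and size is $(zq;q)_\infty F_c(z,q)$.
\end{defn}

Thus a rule fits $c$ exactly when its partitions can play the role of $\beta$ in some bijection with the two statistics of Theorem~\ref{thmDecomp}(i).

\begin{theorem}
\label{thmNoRule}
Let $r,\ell\ge2$ be coprime, and put
\[
C=\frac1t\binom tr,\qquad
d=\sum_k\binom rk\binom\ell k\max\Bigl(0,\ \frac{k(t-1)}{r\ell}-1\Bigr).
\]
If $d>C-1$, then no neighbor rule fits any profile of rank $r$ and level $\ell$.
This is the case when $\min(r,\ell)=3$ and $t\ge13$, and when $\min(r,\ell)\ge3$ and $t\ge100$.
\end{theorem}

In rank two $d=C-1$, so the criterion cannot be weakened to $d\ge C-1$.
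Some small cases do escape: Proposition~\ref{propMod7} gives a rule with four labels for the profile $(2,1,1)$.

Section~\ref{secPrelim} sets up slices and their numbering.
Theorem~\ref{thmDecomp} is proved in Section~\ref{secDecomp}, Theorem~\ref{thmDist} and its corollary in Section~\ref{secDist}, and Theorem~\ref{thmNoRule} in Section~\ref{secNoRule}.
Section~\ref{secComments} records what remains open.

\section{Preliminaries}
\label{secPrelim}

The \emph{cylinder} is the group $\Z^2/\Z(r,-\ell)$, and its element $(i,j)$ is the cell in row $i$ and column $j$.
Order the cells by $(i,j)\prec(i+1,j)$ and $(i,j)\prec(i,j+1)$.
The \emph{height} $\ell i+rj$ is well defined and increases along this order.

A \emph{slice} is a non-empty proper order ideal.
Equivalently, it is a set $\Sigma=\{(i,j):j\le\sigma_i\}$, where the integers $\sigma_i$ satisfy
\[
\sigma_i\ge\sigma_{i+1},\qquad \sigma_{i+r}=\sigma_i-\ell .
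\]
The slice $E$ has row ends $\kappa_i=c_{i+1}+\dots+c_r$ for $1\le i\le r$.
The weight of $\Sigma$ is $|\Sigma|=\sum_{i=1}^r(\sigma_i-\kappa_i)$.
If $\Sigma\supseteq E$, this is the number of cells of $\Sigma\setminus E$.

Place $\lambda^{(i)}_j$ in the cell $(i,\kappa_i+j)$.
A cylindric partition then becomes an order-reversing, finitely supported map from the cells outside $E$ to the non-negative integers.
For $1\le k\le\max(\Lambda)$, the cells with entry at least $k$ form a slice together with $E$.
These slices are nested, they determine $\Lambda$, and their weights add up to $|\Lambda|$.

We now number the cells.
Choose a cell $\tau$ of height $g$.
The cells of height zero form a cyclic group of order $g$, generated by $\eta=(r/g,-\ell/g)$.
So every cell is uniquely $a\tau+b\eta$ with $0\le b<g$, and we give it the number $ga+b$.
This is an order-preserving bijection onto $\Z$, and translation by $\tau$ adds $g$ to all numbers.
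In particular every half-line $\Z_{\le w}$ is a slice.
After adding a constant to the numbering we may assume that $\Z_{\le w}$ has weight $w$.
From now on cells are identified with their numbers.
Clearly $|\Sigma+g|=|\Sigma|+g$.
When $g=1$, a step to the right adds $r$ and a step down adds $\ell$.
The resulting sets are familiar from Anderson's count of simultaneous cores~\cite{Anderson}.

Up to horizontal translation, which changes the weight by $r$, a slice is determined by the composition $(\sigma_{i-1}-\sigma_i)_{1\le i\le r}$ of $\ell$.
Hence $\binom{t-1}{r-1}$ slices have weight in $[0,r)$, and $\frac gr\binom{t-1}{r-1}$ have weight in $[0,g)$.
Discarding $g$ half-lines gives the number of labels in Theorem~\ref{thmDecomp}.
For $g=1$ there are $C=\frac1t\binom tr$ slices of each weight.

Row $i$ contains an outer corner exactly when $\sigma_{i-1}>\sigma_i$.
It is convenient to record $\Sigma$ by the cyclic word of length $t$ that has $1$'s at the $r$ residues $\sigma_i-i$ and $0$'s at the other $\ell$.
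Outer corners are then the factors $10$, and adding one turns $10$ into $01$.
So a slice has at most $\min(r,\ell)$ outer corners, and this number is attained.

\begin{lemma}
\label{lemCorners}
Let $1\le j\le k$, and exclude the case $r=\ell=k$.
If a slice has at least $k$ outer corners, then $j$ of them can be added so that the new slice still has at least $k$.
\end{lemma}

\begin{proof}
Mark the letters that belong to factors $10$.
If all letters are marked, then $r=\ell>k$, and switching $j$ adjacent factors leaves $r-1\ge k$ corners.

Otherwise each maximal marked string $(10)^m$ lies between unmarked letters $u$ and $v$.
Call it good if $uv=10$, bad if $uv=01$, and neutral otherwise.
Going round the circle, the unmarked letters change from $1$ to $0$ as often as from $0$ to $1$.
Every change from $1$ to $0$ passes over a marked string.
So there are at least as many good strings as bad ones.

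Within a string, switch the factors from right to left if $u=v=0$, and from left to right otherwise.
In a neutral string the number of corners never changes.
In a good string it stays the same until the last switch, when it rises by one.
In a bad string it drops by one at the first switch and then stays the same.
The letters $u$ and $v$ are untouched, so different strings do not interact.
Now treat the good strings first, then the neutral ones, then the bad ones, and stop after $j$ switches.
The number of corners never falls below its initial value.
\end{proof}

\section{Decomposition of unrestricted cylindric partitions}
\label{secDecomp}

The profile $(2,1)$ shows what Theorem~\ref{thmDecomp} says in the simplest case.
Here $E=\Z_{\le0}$ and there is one label, the part $w$ being the set $\Z_{\le w-1}\cup\{w+1\}$.
Two different parts are nested exactly when they differ by at least two, and then \eqref{eqPivot} holds automatically.
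So $\beta$ is a Rogers--Ramanujan partition, as in~\cite[Proposition 5]{KO}.

\begin{proof}[Proof of Theorem~\ref{thmDecomp}]
(i) Given $\Lambda$, list the cells outside $E$ as $x_1,x_2,\dots$ by decreasing entry, breaking ties by increasing number.
Each $\Sigma_a=E\cup\{x_1,\dots,x_a\}$ is a slice.
It occurs $m_a=\Lambda(x_a)-\Lambda(x_{a+1})$ times among the slices of $\Lambda$.
Call $a$ a \emph{descent} if $x_a>x_{a+1}$.
The rule for ties gives $m_a\ge1$ at a descent, so there are finitely many descents.

Let $\beta$ consist of the slices $\Sigma_a$ at the descents.
Let $\mu$ contain the part $a$ with multiplicity $m_a-1$ if $a$ is a descent, and $m_a$ otherwise.
The list increases between descents.
So if $\Pi_j=\Sigma_a$, the two sides of \eqref{eqPivot} are $x_a$ and $x_{a+1}$, and $\beta$ is admissible.
Note that \eqref{eqPivot} prevents $\Pi_j$ from being a half-line.
The two statistics are as claimed, because $\mu$ and $\beta$ together list the weights of the slices of $\Lambda$.

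Conversely, given $(\mu,\beta)$, list the sets $\Pi_1\setminus\Pi_0,\dots,\Pi_{n+1}\setminus\Pi_n$ one after another, each in increasing order.
Every initial segment of this list forms a slice with $E$.
By \eqref{eqPivot} the descents are exactly the weights $|\Pi_j|$.
Put in the cell $x_a$ the number of parts of $\mu$ and $\beta$ that are at least $a$.
These entries decrease weakly along the list, and strictly at the descents.
Hence they form a cylindric partition whose list is the one we started from, and the two constructions are mutually inverse.

(ii) Suppose that $a+1,\dots,a+k$ are parts of $\beta$, so that $x_{a+1}>\dots>x_{a+k+1}$.
Both the list and the numbering respect $\prec$, and they order these $k+1$ cells in opposite ways.
The cells are therefore pairwise incomparable, so all are outer corners of $\Sigma_a$.
This gives $k+1\le\min(r,\ell)$ and $a\ge w_k$.

(iii) It suffices to find a finite list $x_1,x_2,\dots$ for which every $\Sigma_a$ is a slice and $x_a>x_{a+1}$ for all $a\in S$.
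Indeed, the slices $\Sigma_a$ with $a\in S$ then satisfy \eqref{eqPivot}, since the set on the left contains $x_a$ and the set on the right contains $x_{a+1}$.

Take a slice $\Sigma\supseteq E$ of weight $w_k$ with at least $k+1$ outer corners, and start by listing $\Sigma\setminus E$ in increasing order.
Cut the integers greater than $w_k$ into blocks, putting $a$ and $a+1$ in the same block exactly when $a\in S$.
Every block has at most $k+1$ elements.
Unless $r=\ell=k+1$, Lemma~\ref{lemCorners} lets us add, block after block, as many outer corners as the block has elements, while keeping at least $k+1$ corners.
Listing each group of corners in decreasing order gives the required descents.

Now let $r=\ell=k+1$.
The slices with $r$ outer corners are the sets $\{(i,j):i+j\le b\}$, and their weights are all congruent modulo $r$.
With the proof of (ii), this shows that the congruence condition is necessary.
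For sufficiency, let $\Sigma$ be the slice above, and give the cell $(i,j)\notin\Sigma$, $1\le i\le r$, the position $r(i+j-b)+1-i$.
This enumerates the cells outside $\Sigma$.
A step to the right adds $r$ to the position, and a step down adds $r-1$ or $2r-1$.
So the enumeration respects $\prec$, and any $r-1$ consecutive cells are pairwise incomparable.
The cells in positions $mr+1,\dots,mr+r$ have equal height, so they are pairwise incomparable too.
Thus the cells belonging to each block are outer corners of the slice that precedes them, and we may again list them in decreasing order.
\end{proof}

If $r\le\ell$, the least slice containing $E$ with $r$ outer corners has row ends $\max_{0\le j<r}(\kappa_{i+j}+j)$.
Therefore, with indices read modulo $r$,
\[
w_{r-1}=\sum_{i=1}^r\max_{0\le j<r}\,(j-c_{i+1}-\dots-c_{i+j}).
\]

Consider any bijection in which $\mu$ and $\beta$ together list the weights of the slices of $\Lambda$, and $\beta$ has distinct parts.
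The bijection of~\cite{KO}, which orders the cells column by column, is one of these.
Let $b(S)$ be the number of $\beta$ with underlying set $S$.
Then $\sum_{T\subseteq S}b(T)$ counts the $\Lambda$ whose slice weights are the elements of $S$, each taken once.
So $b(S)$ does not depend on the bijection, and (ii) and (iii) apply to all of them.

We close the section with an example in rank three.
Its product is one of the $A_2$ Rogers--Ramanujan products of Andrews, Schilling and Warnaar~\cite{ASW}; see also~\cite{CW}.

\begin{prop}
\label{propMod7}
Consider partitions into distinct parts with labels $\mathsf a,\mathsf b,\mathsf c,\mathsf d$, in which the least part is at least $1,1,2,3$, respectively.
Require the difference between consecutive parts to be as in the table, where the row is the label of the smaller part.
\[
\begin{array}{c|cccc}
 &\mathsf a&\mathsf b&\mathsf c&\mathsf d\\ \hline
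\mathsf a,\mathsf c&\ge2&\ge2&\ge3&\ge4\\
\mathsf b&\ge3&\ge3&\ge1,\ \ne3&\ge2,\ \ne4\\
\mathsf d&\ge4&\ge4&\ge2,\ \ne4&\ge3,\ \ne5
\end{array}
\]
This neighbor rule fits $(2,1,1)$. In particular, the generating function of these partitions by size is $1/(q,q,q^3,q^4,q^6,q^6;q^7)_\infty$.
\end{prop}

\begin{proof}
Here $E=\Z_{\le0}$, and the four labeled parts of size $w$ are the following sets.
\[
\begin{array}{l|l|l}
\Pi_j&\Pi_{j-1}\text{ omits}&\Pi_{j+1}\text{ contains}\\ \hline
w^{\mathsf a}=\Z_{\le w-1}\cup\{w+1\}&w+1&w\\
w^{\mathsf b}=\Z_{\le w-1}\cup\{w+2\}&w+2&w\text{ or }w+1\\
w^{\mathsf c}=\Z_{\le w-2}\cup\{w,w+1\}&w\text{ or }w+1&w-1\\
w^{\mathsf d}=\Z_{\le w-3}\cup\{w-1,w,w+3\}&w+3&w-2
\end{array}
\]
For nested slices, \eqref{eqPivot} is equivalent to the two conditions shown.
In the last row this uses closure under subtracting $3$ and $4$: omitting $w-1$ or $w$ forces omitting $w+3$, and containing $w+1$ or $w+2$ forces containing $w-2$.
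So admissibility is a condition on pairs of neighbors.
It holds for every difference of at least $6$, and checking the differences $1,\dots,5$ gives the first table.
The bounds on the least part express $E\subseteq\Pi_1$.
The product is $(q;q)_\infty F_{(2,1,1)}(1,q)$ by Theorem~\ref{thmBorodin}.
\end{proof}

For the example of Section~\ref{secIntro}, the list of cells is $2,1,3,6,4,5,7,8,\dots$.
Hence $\beta=4^{\mathsf b}+1^{\mathsf a}$ and $\mu=6+5+3+2$.

\section{Generating functions for cylindric partitions into distinct parts}
\label{secDist}

Let $a_n(\Sigma)$ be the number of ways to add $n$ cells to $\Sigma$, one outer corner at a time.
A cylindric partition with $n$ distinct positive parts is determined by the set of its parts and the order in which they fill the cells.
As in~\cite{KO}, this gives
\begin{equation}
\label{eqRaw}
D_c(q)=\sum_{n\ge0}a_n(E)\frac{q^{\binom{n+1}2}}{(q;q)_n}.
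\end{equation}
The numbers $a_n$ count walks in an alcove.
Their expansion in determinants of roots of unity is known; see Krattenthaler~\cite[Section 3]{Kratt}.
Pfaffians were used to sum over the end point by Huh, Kim, Krattenthaler and Okada~\cite{HKKO}, following Gordon and Houten, for walks starting at a corner.
We combine the two ideas for an arbitrary starting point.

\begin{proof}[Proof of Theorem~\ref{thmDist}]
In this proof $p_i=\sigma_i-i$ for an arbitrary slice $\Sigma$, so $0<p_i-p_j<t$ when $1\le i<j\le r$.
We first show that
\begin{equation}
\label{eqOne}
\sum_J\alpha_J(p)=1 .
\end{equation}
For $0<m<t$ we have
\[
\cot\frac\theta2\,\sin m\theta=1+2\cos\theta+\dots+2\cos(m-1)\theta+\cos m\theta .
\]
Sum this over the $t$ solutions $\theta\in(-\pi,\pi]$ of $e^{\mathrm it\theta}=(-1)^{r-1}$. The result is $t$.
The function is even, vanishes at $\pi$, and equals $2m$ at $0$, which is a solution only for odd $r$.
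Hence
\begin{equation}
\label{eqCot}
\sum_{\theta\in\Theta}\frac2t\cot\frac\theta2\,\sin m\theta=
\begin{cases}1&r\text{ even},\\ 1-2m/t&r\text{ odd}.\end{cases}
\end{equation}

Work in the exterior algebra on $v_1,\dots,v_r$. Put
\[
\mathbf s_\theta=\sum_i\sin(p_i\theta)v_i,\qquad
\mathbf c_\theta=\sum_i\cos(p_i\theta)v_i,\qquad
\mathbf e=\sum_iv_i,\qquad
\Omega=\sum_{i<j}v_i\wedge v_j .
\]
By \eqref{eqCot}, the form $\Omega'=\sum_{\theta\in\Theta}\frac2t\cot\frac\theta2\;\mathbf s_\theta\wedge\mathbf c_\theta$ equals $\Omega$ for even $r$.
For odd $r$ it equals $\Omega-\frac2t(\sum_ip_iv_i)\wedge\mathbf e$.
The Pfaffian with all entries above the diagonal equal to $1$ is $1$.
So $v_1\wedge\dots\wedge v_r$ equals $\Omega'^{\,h}/h!$ for even $r$, and $\Omega'^{\,h}\wedge\mathbf e/h!$ for odd $r$.
Expanding the power gives \eqref{eqOne}.

Next, let $x_1,\dots,x_r$ be the numbers $e^{\pm\mathrm i\theta}$ for $\theta\in J$, together with $1$ if $r$ is odd.
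Their sum is $\gamma_J$, and all have the same $t$th power.
The determinant $\Delta_J(p)$ is $\det(x_k^{p_i})$ times a constant of modulus $2^{-h}$.
Write $\mathbf 1_i$ for the $i$th unit vector. Expanding the determinants shows that
\[
\sum_{i=1}^r\Delta_J(p+\mathbf 1_i)=\gamma_J\Delta_J(p).
\]
If row $i$ has no outer corner, then $p_i+1=p_{i-1}$, or $i=1$ and $p_1+1=p_r+t$.
In both cases two rows of the $i$th determinant are proportional, so it vanishes.
The sum therefore runs over the outer corners only.
Starting from \eqref{eqOne}, induction on $n$ gives
\[
a_n(\Sigma)=\sum_J\alpha_J(p)\gamma_J^{\,n}\qquad(n\ge0).
\]
Substitute this in \eqref{eqRaw} and apply Euler's identity
$\sum_n\gamma^nq^{\binom{n+1}2}/(q;q)_n=(-\gamma q;q)_\infty$.

It remains to prove minimality.
The series $q^{\binom{n+1}2}/(q;q)_n$ begin with different powers of $q$, so products $(-\gamma q;q)_\infty$ with different $\gamma$ are linearly independent.
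Let $t$ be prime. Up to a common sign, the $x_k$ are $t$th roots of unity.
Chebotarev's theorem states that all minors of the matrix $(e^{2\pi\mathrm iab/t})_{0\le a,b<t}$ are non-zero~\cite{SL}.
Hence every $\alpha_J(p)$ is non-zero.
Every rational linear relation among the $t$th roots of unity has all its coefficients equal, so different $r$-subsets have different sums.
Hence the $\gamma_J$ are distinct.
\end{proof}

For rank two the theorem reads
\[
D_{(a,b)}(q)=\frac2t\sum_{\theta\in\Theta}\cot\frac\theta2\,\sin\bigl((b+1)\theta\bigr)\,(-2q\cos\theta;q)_\infty ,
\]
and for rank three it reads
\[
D_c(q)=\frac8t\sum_{0<j<t/2}(-1)^{j-1}\cot\frac{\pi j}t
\prod_{i=1}^3\sin\frac{\pi j(c_i+1)}t\;
\Bigl(-\bigl(1+2\cos\tfrac{2\pi j}t\bigr)q;q\Bigr)_\infty .
\]
For example, $D_{(1,1,1)}(q)=\frac32(-2q;q)_\infty-\frac12$, as found in~\cite{KO}.
The constant term is the product with $\gamma_J=0$.

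\begin{proof}[Proof of Corollary~\ref{corAsymp}]
Each $\gamma_J$ is a real sum of $r$ distinct vertices of a regular $t$-gon inscribed in the unit circle.
Such a sum is longest for consecutive vertices, so $|\gamma_J|\le\rho$.
The value $\rho$ is taken only by the set $J_0$ of the $h$ smallest angles.
For $J_0$ the determinant $\det(x_k^{p_i})$ is of Vandermonde type, and $|\alpha_{J_0}(p)|$ is the trigonometric factor in the corollary.

Put $s=\sqrt{K/N}$ and $P=(-\rho e^{-s};e^{-s})_\infty$.
The Euler--Maclaurin formula gives $\log P=K/s-\frac12\log(1+\rho)+O(s)$.
If $|\gamma|<\rho$, the coefficient of $q^N$ in $(-\gamma q;q)_\infty$ has modulus at most $e^{Ns}(-|\gamma|e^{-s};e^{-s})_\infty$.
This is smaller than $e^{Ns}P$ by a factor exponential in $1/s$.

For $\gamma=\pm\rho$, put $\pi_k=\rho e^{-ks}/(1+\rho e^{-ks})$. The coefficient equals
\[
\frac{e^{Ns}P}{2\pi}\int_{-\pi}^\pi\Phi_\pm(\phi)e^{-\mathrm iN\phi}\,d\phi,
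\qquad
\Phi_\pm(\phi)=\prod_{k\ge1}(1-\pi_k\pm\pi_ke^{\mathrm ik\phi}).
\]
For $k\le1/s$ we have $\pi_k(1-\pi_k)\ge\delta$, with $\delta>0$ independent of $s$. Thus
\[
|\Phi_\pm(\phi)|\le\exp\Bigl(-\delta\sum_{k\le1/s}(1\mp\cos k\phi)\Bigr).
\]
Since $2+\cos y+\cos2y\ge7/8$, the sum for $\Phi_-$ is $\gg1/s$ uniformly in $\phi$.
So $\gamma=-\rho$ is negligible as well.

The sum for $\Phi_+$ is $\gg\min(\phi^2s^{-3},s^{-1})$.
Moreover, $\Phi_+$ is the characteristic function of $\sum_kkB_k$, where the $B_k$ are independent Bernoulli variables with means $\pi_k$.
This sum has mean $N+O(1/s)$ and variance asymptotic to $2K/s^3$, and the third absolute moments of its terms add up to $O(s^{-4})$.
By Lyapunov's theorem and dominated convergence in the variable $\phi s^{-3/2}$, the coefficient is asymptotic to
\[
\frac{e^{Ns}P}{\sqrt{4\pi K/s^3}}\sim\frac{K^{1/4}e^{2\sqrt{KN}}}{2\sqrt{\pi(1+\rho)}\,N^{3/4}} .
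\]
Finally, $\alpha_{J_0}(p)$ is positive because $\mathcal D_c(N)\ge0$.
\end{proof}

\section{Conditions on two consecutive parts do not suffice}
\label{secNoRule}

In this section $r,\ell\ge2$ are coprime. Write
\[
G(z)=\sum_{n\ge0}G_nz^n=(zq;q)_\infty F_c(z,q).
\]
A neighbor rule would give a short recurrence for $G_n$.
We show that every recurrence is long, by letting $q\to1$ and computing the degree of an algebraic function.

Let $\mathcal S$ be the set of the $C$ slices of weight zero.
For $I\in\mathcal S$, let $f_n(I)$ be the sum of $q^{|\Sigma_1|+\dots+|\Sigma_n|}$ over all chains $I\subseteq\Sigma_n\subseteq\dots\subseteq\Sigma_1$.
Then $f_n(E)$ counts the cylindric partitions with parts at most $n$, so
\begin{equation}
\label{eqGf}
G(z)=(z;q)_\infty f(z),\qquad f(z)=\sum_{n\ge0}f_n(E)z^n .
\end{equation}
Sorting the chains by $\Sigma_n=J+m$, with $J\in\mathcal S$, gives a recurrence for the column vector $f_n=(f_n(I))_I$, a form of~\cite[Theorem 9]{KO}:
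\begin{equation}
\label{eqZ}
f_n=Z(q^n)f_{n-1},\qquad Z(x)_{I,J}=\sum_{m:\ I\subseteq J+m}x^m .
\end{equation}
The entries of $(1-x)Z(x)$ are polynomials.
Let $W(x)_{I,J}=\sum(-x)^{|B|}$, summed over the sets $B$ of outer corners of $I$ with $I\cup B=J+|B|$.
A slice that properly contains $I$ contains an outer corner of $I$.
So inclusion--exclusion, as in~\cite{CW}, gives $W(x)Z(x)=\mathrm{Id}$.

The next two lemmas use the Bethe ansatz for the totally asymmetric exclusion process on a ring.
The curve that appears, and its connectedness in the coprime case, were studied by Prolhac~\cite{Prolhac}.
We prove what we need.

Let $s$ be an indeterminate, and let $u_1,\dots,u_t$ be the roots of $u^t=s(1-u)^r$.
Let $\K$ be the field generated over $\C(s)$ by the symmetric functions of $u_1,\dots,u_r$. Put
\[
U=\prod_{k=1}^ru_k,\qquad\zeta=\prod_{k=1}^r(1-u_k).
\]

\begin{lemma}
\label{lemBethe}
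There is $\xi\in\K$ with $\xi^r=U$ and $\xi^t=(-1)^{r-1}s\zeta$ such that $\zeta$ is an eigenvalue of $W(\xi)$.
\end{lemma}

\begin{proof}
For a slice $\Sigma$ with row ends $\sigma_i$, let $y_i$ be the vector $\bigl(u_k^{\sigma_i-i}(1-u_k)^i\bigr)_{1\le k\le r}$, and let $\psi(\Sigma)=\det(y_1,\dots,y_r)$.
The equation for the $u_k$ gives $y_0=sy_r$.
For $\sigma_1=\dots=\sigma_r=0$ we get a non-zero Vandermonde determinant, so $\psi$ is not identically zero.

Moving $\Sigma$ one step to the right gives $\psi(\Sigma+r)=U\psi(\Sigma)$.
Moving it one step down replaces $y_i$ by $u^{-1}(1-u)y_{i-1}$, where multiplication by a function of $u$ is componentwise.
Hence $\psi(\Sigma+\ell)=U'\psi(\Sigma)$ with $U'=(-1)^{r-1}s\zeta/U$.
Choose integers $a,b$ with $ar+b\ell=1$, and let $\xi=U^aU'^{\,b}$.
Then $\psi(\Sigma+1)=\xi\psi(\Sigma)$, and so $\xi^r=U$ and $\xi^\ell=U'$.

It remains to show that $\sum_B(-1)^{|B|}\psi(\Sigma\cup B)=\zeta\psi(\Sigma)$, where $B$ runs over the sets of outer corners.
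By multilinearity, the left side is the determinant in which $y_i$ is replaced by $(1-u)y_i$ for the rows with an outer corner.
The right side is the determinant in which this is done for all rows.
If row $i$ has no outer corner, then $\sigma_{i-1}=\sigma_i$, and so
\[
y_i=(1-u)y_i+(1-u)y_{i-1}.
\]
At least one row has an outer corner.
Ordering the rows cyclically from that one, we see that the two matrices differ by a unitriangular factor.
\end{proof}

\begin{lemma}
\label{lemDegree}
The characteristic polynomial of $Z(x)$ is irreducible over $\C(x)$.
The element $\omega=\xi/(1-\zeta)$ is not constant, and $\zeta$ has degree $Md$ over $\C(\omega^M)$ for every $M\ge1$.
\end{lemma}

\begin{proof}
The map $u\mapsto u^t/(1-u)^r$ ramifies at $0$ with index $t$, at $1$ and $\infty$ with indices $r$ and $\ell$, at $t/\ell$ with index $2$, and nowhere else.
Its monodromy group is thus generated by a $t$-cycle and a transposition whose product has cycle lengths $r$ and $\ell$.
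The transposition exchanges two letters at distance $r$ along the cycle.
Since $\gcd(r,t)=1$, the group is the full symmetric group.
Therefore $[\K:\C(s)]=\binom tr$, and the embeddings of $\K$ into a field of Puiseux series correspond to the $r$-subsets of the roots.

For non-constant $\varphi\in\K$, the degree $[\K:\C(\varphi)]$ is the number of zeros of $\varphi$.
The number of zeros above a given value of $s$ is the sum of the positive orders of $\varphi$ over these embeddings.
There are three cases.
\begin{itemize}
\item Above $s\ne0,\infty$, the roots avoid $0$, $1$ and $\infty$.
So $\xi$ and $\zeta$ have neither zeros nor poles, and $\omega$ has no zero.
\item Above $s=0$, every root has order $1/t$.
So $\xi$ has order $1/t$, $1-\zeta$ has order at least $1/t$, and neither $\zeta$ nor $\omega$ has a zero.
\item Above $s=\infty$, there are $r$ roots with $1-u\asymp s^{-1/r}$ and $\ell$ roots with $u\asymp s^{1/\ell}$.
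For each of the $\binom rk\binom\ell k$ subsets that contain $k$ large roots,
\[
\xi\asymp s^{k/(r\ell)},\qquad\zeta\asymp s^{kt/(r\ell)-1}.
\]
Thus $\xi$ has no zero.
The function $\omega$ can vanish only when $\zeta$ has a pole, and then $\omega\asymp s^{1-k(t-1)/(r\ell)}$.
\end{itemize}
Adding up, we find $[\K:\C(\xi)]=C$ and $[\K:\C(\omega)]=d$.
Here $d>0$ because of the term $k=\min(r,\ell)$.

Only one subset has $k=0$, so one conjugate of $\zeta$ over $\C(s)$ differs from all the others.
Hence $\K=\C(s,\zeta)$.
As $s=\pm\xi^t/\zeta$, we obtain $\K=\C(\xi,\zeta)=\C(\omega,\zeta)$.
So the eigenvalue $1/\zeta$ of the $C\times C$ matrix $Z(\xi)$ has degree $C$ over $\C(\xi)$.
This proves irreducibility.

Finally, $\K$ is a Galois extension of $\C(\omega^M,\zeta)$.
An automorphism of this extension multiplies $\omega$ by a root of unity and permutes the zeros of $\zeta$.
At those zeros $\omega$ has a pole, except at the single point with $k=0$, where it is finite and non-zero.
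That point must be fixed, so the root of unity is $1$.
Thus $\K=\C(\omega^M,\zeta)$, which has degree $Md$ over $\C(\omega^M)$.
\end{proof}

\begin{lemma}
\label{lemLimit}
Let $T_j\in\C[q^{\pm1},x]$ satisfy $\sum_{j=0}^eT_j(q,q^n)f_{n-j}(E)=0$ for all large $n$.
Then $\sum_jT_j(1,\xi)\zeta^j=0$.
\end{lemma}

\begin{proof}
Let $\mathbf v$ be the unit row vector at $E$, and put
\[
\phi_0(q,x)=\sum_{j=0}^eT_j(q,q^ex)\,\mathbf v\,Z(q^{e-j}x)\cdots Z(q^2x)Z(qx),
\qquad
\phi_{i+1}(q,x)=\phi_i(q,qx)Z(qx).
\]
By \eqref{eqZ}, each $\phi_i$ satisfies $\phi_i(q,q^n)f_n=0$ for large $n$.
Also $\phi_i(1,x)=\phi_0(1,x)Z(x)^i$.

Since its characteristic polynomial is irreducible, every non-zero row vector over $\C(x)$ is cyclic for $Z(x)$.
If $\phi_0(1,x)\ne0$, then $\det(\phi_0,\dots,\phi_{C-1})$ is a non-zero rational function of $q$ and $x$.
It remains non-zero at $x=q^n$ for large $n$, which forces $f_n=0$. This is absurd.

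Hence $\mathbf v\sum_jT_j(1,x)Z(x)^{e-j}=0$.
As $\mathbf v$ is cyclic, the characteristic polynomial divides $\sum_jT_j(1,x)Y^{e-j}$.
Now put $x=\xi$ and $Y=1/\zeta$.
\end{proof}

\begin{prop}
\label{propOrder}
Let $R_0,\dots,R_e\in\C[q^{\pm1},y]$, not all zero, satisfy
\[
\sum_{j=0}^eR_j(q,q^{Mn})G_{n-j}=0
\]
for all large $n$. Then $e\ge Md$.
\end{prop}

\begin{proof}
After dividing by a power of $q-1$, we may assume that $R(y,z)=\sum_jR_j(1,y)z^j$ is not zero.
Let $X$ be the operator that replaces $z$ by $qz$, so that $Xz=qzX$.
For an operator that is a polynomial in $q^{\pm1}$, $z$ and $X$, define its \emph{symbol} by setting $q=1$ and $X=x$.
This is a ring homomorphism to $\C[x,z]$.

By hypothesis, $\sum_jR_j(q,X^M)z^jG$ is a polynomial in $z$, say of degree less than $m$.
So $G$ is annihilated by
\[
\prod_{i=0}^{m-1}(X-q^i)\sum_jR_j(q,X^M)z^j=\sum_{k=0}^NB_k(q,z)X^k ,
\]
whose symbol is $(x-1)^mR(x^M,z)$.
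By \eqref{eqGf}, $X^kG=(zq^N;q)_\infty(zq^k;q)_{N-k}X^kf$ for $k\le N$.
Hence $f$ is annihilated by $\sum_kB_k(q,z)(zq^k;q)_{N-k}X^k$, whose symbol is
\[
(1-z)^N\Bigl(\frac x{1-z}-1\Bigr)^mR\Bigl(\Bigl(\frac x{1-z}\Bigr)^M,z\Bigr).
\]
Write this operator as $\sum_jT_j(q,X)z^j$ and extract the coefficient of $z^n$.
Lemma~\ref{lemLimit} shows that the symbol vanishes at $(\xi,\zeta)$.
Therefore $R(\omega^M,\zeta)=0$, and Lemma~\ref{lemDegree} gives $e\ge Md$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmNoRule}]
Suppose that a neighbor rule fits $c$.
For large $w$, all $C$ slices of weight $w$ contain $E$, so the coefficient of $zq^w$ in $G$ is $C-1$.
Hence each residue modulo $M$ carries $C-1$ labels, and $|L|=M(C-1)$.

Let $\iota_a(x)=\sum_{m\in I_a}x^m$ and $A(x)_{ab}=\sum_{m\in D_{ab}}x^m$.
Counting by the least part and the successive differences gives
\[
G_n=\iota(q^n)A(q^{n-1})\cdots A(q)\mathbf 1\qquad(n\ge1),
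\]
where $\mathbf 1$ is the all-ones column.
Both $x^{-\epsilon_a}\iota_a(x)$ and $x^{\epsilon_a-\epsilon_b}A(x)_{ab}$ are rational functions of $x^M$.
Put $V_n=\operatorname{diag}(q^{n\epsilon_a})A(q^{n-1})\cdots A(q)\mathbf 1$.
Then $G_n$ and the entries of $V_{n+1}$ are linear combinations of the entries of $V_n$, with coefficients rational in $q$ and $q^{Mn}$.
The same is therefore true of $G_n,\dots,G_{n+|L|}$.
Since $V_n$ has only $|L|$ entries, we get a relation as in Proposition~\ref{propOrder} with $e=|L|$.
Thus $M(C-1)\ge Md$, which proves the criterion.

Both $C$ and $d$ are symmetric in $r$ and $\ell$.
For $r=3$ and $\ell\ge4$, only $k=3$ contributes to $d$, and
\[
d-(C-1)=\frac{(\ell-1)(\ell-2)}3-\frac{(\ell+1)(\ell+2)}6+1=\frac{(\ell-1)(\ell-8)}6 .
\]
This is positive for $\ell\ge10$.

In general, let $n_k=\binom rk\binom\ell k$.
Then $(kt-r\ell)n_k=k^2n_k-(k+1)^2n_{k+1}$ and $\sum_kkn_k=r\ell C$.
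So for every $j\ge1$,
\[
d\ge\frac1{r\ell}\sum_{k\ge j}(kt-r\ell-k)n_k\ge\binom{r-1}{j-1}\binom{\ell-1}{j-1}-C .
\]
The products of binomial coefficients on the right add up to $\binom{t-2}{r-1}=bC$, where $b=r\ell/(t-1)$.
Divided by this total, they form a hypergeometric distribution with variance
\[
v=\frac{(r-1)^2(\ell-1)^2}{(t-2)^2(t-3)}\le\frac{b^2}{t-3}.
\]
An integer random variable with variance $v$ takes some value with probability at least $(1+12v)^{-1/2}$.
Indeed, after adding an independent uniform variable on $[0,1]$, the variance is $v+\frac1{12}$, while a density bounded by $H$ has variance at least $1/(12H^2)$.
It follows that
\[
\frac dC\ge\Bigl(\frac1{b^2}+\frac{12}{t-3}\Bigr)^{-1/2}-1 .
\]
If $\min(r,\ell)\ge3$ and $t\ge100$, then $b\ge3(t-3)/(t-1)>2.9$.
The expression in parentheses is then less than $1/4$, and $d>C$.
\end{proof}

\section{Some comments and future work}
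\label{secComments}

Theorem~\ref{thmNoRule} does not classify the profiles that have a neighbor rule.
It leaves finitely many coprime pairs with $\min(r,\ell)\ge3$ undecided, the first being $(3,5)$, and it says nothing when $g>1$.
The bound $100$ is crude: the criterion already applies to $(4,13)$, $(5,9)$ and $(6,7)$.
For $g>1$ the curve of Lemma~\ref{lemDegree} splits into components, and we do not know what to expect.

Definition~\ref{defRule} lets every label appear on the least part, once that part is large.
Some such requirement is needed.
If $\max(\Pi_j\setminus\Pi_{j-1})$ is stored in the label of $\Pi_j$, then \eqref{eqPivot} becomes a condition on neighbors, but some of the new labels can never come first.
In the coprime case, the proof of Theorem~\ref{thmNoRule} shows that even such a description needs at least $Md$ labels.

For $g=1$, the series $(q;q)_nG_n$ are the polynomials $Q_{n,c}(q)$ studied by Corteel, Dousse and Uncu~\cite{CDU} and by Warnaar~\cite{Warnaar}.
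By Proposition~\ref{propOrder}, every linear recurrence for them with coefficients polynomial in $q$ and $q^n$ has order at least $d$.
It is natural to ask whether the order $d$ is always attained.

Theorem~\ref{thmDecomp} does not decide every case in which $\beta$ has a run of length $k$ together with parts that are at most $w_k$.
A simple description of these initial patterns would complete the picture.

For composite $t$, terms in Theorem~\ref{thmDist} may vanish or merge.
Finding the exact number of products then becomes a question about vanishing sums of roots of unity.

\end{document}
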